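# Symmetry-breaking threshold and tricritical point of a localized binary BEC in a deep bi-chromatic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross-Pitaevskii equations for a cigar-shaped binary Bose-Einstein condensate (BEC) whose components are held in sine and cosine bi-chromatic optical lattices. Cheng and Adhikari [Phys. Rev. A **81**, 023620 (2010)] found numerically that a strong enough inter-species attraction breaks the reflection symmetry of this system. We derive its phase diagram rigorously for deep lattices. On a finite lattice the phase boundary is asymptotically an explicit parabola. The critical inter-species coupling is exponentially small in the square root of the depth, and to leading order it is the same for repulsion as for attraction. The transition is continuous below an explicit tricritical coupling and of first order above it. The ground states are orbitally stable. We also construct exact, exponentially localized symmetric and symmetry-broken states on the infinite lattice, outside an exponentially small set of couplings and with no arithmetic condition on the wavelengths.

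## I. INTRODUCTION

A disordered potential can localize a wave [1], and a quasi-periodic one can do the same [2]. For matter waves this was observed with a Bose-Einstein condensate (BEC) in a bi-chromatic optical lattice (OL) [3]. Cheng and Adhikari [4] simulated two interacting components in such a lattice and found two ways of losing reflection symmetry. In arrangement (i) both components feel a sine lattice, and repulsion separates them. In arrangement (ii) the second component feels a cosine lattice and has two humps, and attraction makes the humps unequal. Their Gaussian variational analysis applies only to (i). For (ii) the phase diagram was purely numerical.

In this paper we solve arrangement (ii) in the deep-lattice limit. We obtain the phase boundary with its prefactors and count the ground states on each side of it. Two effects not reported in Ref. [4] appear: inter-species *repulsion* breaks the symmetry as efficiently as attraction, and the transition changes order at a tricritical point. We then show that the states survive on the infinite lattice, where their chemical potentials can resonate with infinitely many distant wells.

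Several earlier studies are close to ours. Two-component solitons in mismatched periodic lattices were examined in Ref. [5], and two components sharing a double well in Ref. [6]. For one component in a double well, the two-mode reduction was justified by Kirr *et al.* [7] and, semiclassically, by Fukuizumi and Sacchetti [8]. We follow their reduction strategy. There the cubic nonlinearity gives a continuous transition. Here the corresponding few-mode model has no transition driven by the inter-species coupling, and the whole effect comes from the modes it omits. Symmetry breaking by a mediated attraction [9] and multi-body forces from virtual excitations [10] are known ideas in other settings.

For one-component quasi-periodic lattices, bifurcations have been studied numerically [11], and Alfimov *et al.* [12] code the stationary states under hypotheses that are checked numerically. Rigorous nonlinear localized states are known for discrete models [13], from which we take the idea of discarding resonant parameters.

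In Sec. II we reduce the problem to an effective potential of one variable. In Sec. III we derive the phase diagram, treat the infinite lattice and establish stability. Section IV is a summary.

## II. ANALYTICAL CONSIDERATION OF SYMMETRY BREAKING

The Gross-Pitaevskii equations of Ref. [4] are

$$i\partial_tu_j=-\tfrac12\partial_x^2u_j+V_ju_j+(g_j|u_j|^2+g_{12}|u_{3-j}|^2)u_j,\qquad \int|u_j|^2dx=1,\tag{1}$$

with $V_1=\sum_{l=1}^2A_l\sin^2k_lx$ and $V_2=\sum_{l=1}^2A_l\cos^2k_lx$. As in that work, $g_1=0$. We allow any $A_2/A_1>0$ and any ratio $1<k_2/k_1\le7/6$, which includes the ratio $1/0.862$ used there.

Put $A=A_1+A_2$, $p_l=A_l/A$, $k=\sum p_lk_l$, $a_l=k_l/k$ and

$$y=kx,\qquad h=\frac{k}{\sqrt{2A}},\qquad(\gamma,\gamma_2)=\frac{2h^2}{k}(g_{12},g_2).$$

With $u_j$ normalized in $y$, the energy in units of $A$ is

$$\mathcal E=\sum_j\int\bar u_jH_ju_j+\gamma\int|u_1u_2|^2+\frac{\gamma_2}2\int|u_2|^4,\tag{2}$$

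where $H_j=-h^2\partial_y^2+W_j$, $W_1=\sum p_l\sin^2a_ly$ and $W_2=1-W_1$.

We let $h\to0$ at fixed $k_l$ and $p_l$, with $|g_2|,|g_{12}|\le\bar g$ for an arbitrary fixed $\bar g$. All estimates are uniform in the couplings, and $C,c>0$ do not depend on $h$. We write $X\simeq Y$ for $X/Y\to1$, and $X\lesssim Y$ or $X=\tilde O(Y)$ for $|X|\le e^{o(1/h)}Y$. The *finite lattice* is $|y|<5\pi$ with hard walls.

### A. Shape of the potentials

We have $6/7<a_1<1<a_2<7/6$ and $\sum p_l(a_l-1)^2=(a_2-1)(1-a_1)\le1/168$. Taylor expansion in $a_l$ gives, on $[0,\pi/2]$,

$$|W_1-\sin^2y|\le y^2/168\le0.0147\sin^2y.\tag{3}$$

Term by term, $W_2'<0$ on $(0,\pi/2a_2]$ and $W_2''>0$ on $[\pi/2a_2,2]$. With $\xi_l=a_l-1$,

$$W_2'(\pi/2)=\sum p_l(1+\xi_l)\sin\pi\xi_l\ge\sum p_l(3\xi_l^2-|\pi\xi_l|^3/6)>0.$$

So $W_2$ has a single minimum $y_0$ on $[0,2]$. It is nondegenerate, $y_0<\pi/2$, and $\epsilon_2=W_2(y_0)<0.015$. Set $\epsilon_1=0$.

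Both potentials are at least $(1-|Z|)/2$, where

$$Z=\sum p_le^{2ia_ly},\qquad|Z|^2=1-4p_1p_2\sin^2(\pi y/L),\qquad L=\frac{\pi}{a_2-a_1}\ge6\pi.$$

The function $W_2$ attains this bound at a point of $[\pi/2a_2,\pi/2a_1]\subset(0,2)$ where $Z$ is negative. Hence there is $\bar\epsilon\in(\epsilon_2,0.015)$ such that

$$W_1,W_2>\bar\epsilon\quad\text{on}\quad I_n=[nL+2,(n+1)L-2],\qquad n\ge0.$$

In particular, the only global minima on the finite lattice are $0$ for $W_1$ and $\pm y_0$ for $W_2$. If $0\le\mu\le\bar\epsilon$ and $W_j\ge\mu$ on an interval $I$, then

$$\int_I\sqrt{W_j-\mu}\ge\int_I(W_j-\mu)\ge0.485|I|-0.59.\tag{4}$$

Define $P_j=\sqrt{W_j-\epsilon_j}$ and the actions

$$d_1(y)=\int_0^{|y|}P_1,\quad d_2(y)=\Big|\int_{y_0}^{|y|}P_2\Big|,\quad S=2d_2(0),\quad\sigma_n=2\min(d_1+nd_2).$$

For $y\ge0$ the minimum occurs only at the point $\eta_n\in(0,y_0)$ where $P_1=nP_2$. Thus $\sigma_n$ increases strictly with $n$. We shall need

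$$\sigma_4<S<2\sigma_1,\qquad S<2.07,\qquad\sigma_1<1.24.\tag{5}$$

To check this, put $y_c=\arccos0.3$. On $[0,y_c]$, Eq. (3) gives

$$|P_1-\sin y|\le0.008\sin y,\qquad-0.017\sec y\le P_2-\cos y\le0.0075\sec y,$$

so $y_c<y_0$. Also $\int_0^{y_c}\sec y\,dy<1.874$. The bound $P_2^2\le\cos^2y+0.015$ and the Schwarz inequality give $d_2(y_c)<0.066$. Therefore

$$\begin{aligned}
S/2&\le0.954+0.0141+0.066,\\
\sigma_1/2&\le(d_1+d_2)(\pi/4)\le0.296+0.255+0.066,\\
(\sigma_4-S)/2&\le\int_0^{y_c}(P_1-P_2)+3d_2(y_c)\le0.706-0.922+0.198,\\
\sigma_1-S/2&=\int_0^{y_0}\min(2P_1-P_2,P_2)\ge0.125-0.032,
\end{aligned}$$

which proves Eq. (5).

### B. Linear states and induced interactions

On the finite lattice let $\phi$ be the ground state of $H_1$, with energy $E$. Let $R$ be the inverse of $H_1-E$ on the complement of $\phi$, with $R\phi=0$. Let $\psi_e,\psi_o$ be the lowest even and odd states of $H_2+\gamma\phi^2$, positive for $y>0$, with energies $\bar E\mp J$. Let $\rho_\pm$ equal $2\psi_e^2$ for $\pm y>0$ and vanish otherwise.

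We quote the following standard semiclassical results for nondegenerate wells [14].

1. $E$ and $\bar E-\epsilon_2$ are $O(h)$, and the remaining levels of each operator are higher by at least $ch$.

2. The decay estimates are
$$\phi\lesssim e^{-d_1/h},\quad\psi_{e,o}\lesssim e^{-d_2/h},\quad\psi_e^2-\psi_o^2\lesssim e^{-S/h},\quad R(y,y')\lesssim e^{-|\int_y^{y'}P_1|/h}.\tag{6}$$

3. Locally uniformly in $(0,y_0)$, the densities $\phi^2$ and $\rho_+$ are asymptotic to $h^{-1/2}Q_je^{-2d_j/h}$, for $j=1$ and $2$ respectively. Here
$$Q_j(y)=\sqrt{\omega_j/\pi}\,\exp\int^y\frac{\omega_j-d_j''}{d_j'},$$
the integral starts at the well, and $\omega_j^2=W_j''/2$ at the well. For nearby $y,y'\in(0,y_0)$, the kernel $R$ equals the exponential in Eq. (6) times $[1+O(h+|y-y'|)]/(2hP_1)$.

4. The tunneling amplitude and the on-site integral are
$$J\simeq2h^{1/2}P_2(0)Q_2(0)e^{-S/h},\qquad w=\int\rho_+^2\simeq\sqrt{\omega_2/(2\pi h)}.\tag{7}$$

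The term $\gamma\phi^2$ does not alter these statements. It is $O(h^{3/2})$, so it preserves the gap and the decay estimates, and it shifts the two lowest levels by exponentially small amounts. Its integral is $O(h^2)$ and is concentrated under the barrier of $W_2$. The Volterra equation started at $y=0$ then shows that it changes the even and odd solutions by factors $1+O(h)$. The same holds for $J\simeq h^2\psi_e(0)\psi_o'(0)$.

With $\langle f,g\rangle=\int fg$, the induced $n$-body coefficients are

$$\chi_n=\langle\rho_+\phi,(R\rho_+)^{n-1}\phi\rangle.$$

This is an integral over points $y_1,\dots,y_n$. By Eq. (6) its integrand is $\tilde O(e^{-\Phi/h})$, where

$$\Phi=2d_1(\max y_i)+2\sum_id_2(y_i)\ge\sigma_n.\tag{8}$$

Equality requires all $y_i=\eta_n$. Near that point $\Phi$ grows quadratically in $\max y_i-\eta_n$ and linearly in the differences of the $y_i$. These differences are therefore $O(h)$, and we may integrate over them with linearized exponents.

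The $m$th factor $R$ then acts on $\exp[(2m-n)P_2y/h]$ and divides it by $P_1^2-(2m-n)^2P_2^2=4m(n-m)P_2^2$. The remaining integral is Gaussian, and

$$\chi_n\simeq\frac{Q_1Q_2^n}{[(n-1)!]^2(4P_2^2)^{n-1}}\sqrt{\frac{\pi}{P_1'-nP_2'}}\;\Bigg|_{y=\eta_n}h^{-n/2}e^{-\sigma_n/h}.\tag{9}$$

A similar integral containing both $\rho_+$ and $\rho_-$ has points on both sides of the origin. It is $\tilde O(e^{-2\sigma_1/h})$, which is $o(J)$ by Eq. (5).

### C. The effective potential

Write

$$u_1=\sqrt{1-\langle v_1,v_1\rangle}\,\phi+v_1,\qquad u_2=\sqrt{1-\langle v_2,v_2\rangle}\,\psi+v_2,\tag{10}$$

where $\psi=\psi_e\cos(\theta/2)+\psi_o\sin(\theta/2)$, $v_1\perp\phi$ and $v_2\perp\psi_e,\psi_o$. We measure $v$ in the norm $\|v\|_*^2=\|v\|_2^2+h\|v'\|_2^2$, for which $\|v\|_\infty\le Ch^{-1/4}\|v\|_*$.

On a small fixed ball in this norm, $\mathcal E/h$ is a uniformly positive quadratic form in $v$, plus a constant, plus an analytic perturbation of size $O(h^{1/2})$. The contraction principle gives a unique stationary point $v(\theta)$ in the ball, analytic for $|\mathrm{Im}\,\theta|\le1$. For real $\theta$ it is the minimum in $v$. We call the stationary value $F(\theta)$. It is even and $2\pi$-periodic.

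Ground states exist by compactness and are positive up to constant phases. They lie in the ball, because $\int u^4\le\|u\|_2^3\|u'\|_2$ and comparison with $v=0$ give $ch\|v\|_*^2\le Ch^{3/2}(1+\|v\|_*)$. So they correspond exactly to the global minima of $F$.

To evaluate $F$, first set $v_2=0$. Stationarity in $v_1$ makes $u_1$ the lowest eigenfunction of $H_1+q$, where, by Eq. (6),

$$q=\gamma\psi^2=\gamma(m_+\rho_++m_-\rho_-)+\tilde O(e^{-S/h}),\qquad m_\pm=\tfrac12(1\pm\sin\theta).$$

Its eigenvalue $\lambda$ satisfies

$$\lambda-E-\langle\phi,q\phi\rangle=-\langle q\phi,(H_1+q-\lambda)_\perp^{-1}q\phi\rangle,\tag{11}$$

with the inverse taken on the complement of $\phi$. The first-order term $\langle\phi,q\phi\rangle$ is already included in the energy $\bar E-J\cos\theta$ of $\psi$.

We have $\|q\phi\|_2^2\lesssim\gamma^2e^{-\sigma_2/h}$ and $\lambda-E\lesssim e^{-\sigma_1/h}$. On the right of Eq. (11) we may thus replace $\lambda$ by $E$ and drop the error in $q$, at a cost $o(J)$. Expanding the inverse gives

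$$\sum_{n=2}^4(-1)^{n-1}\gamma^n\chi_n(m_+^n+m_-^n)+\langle\Xi,q(1+Rq)^{-1}\Xi\rangle+o(J),\qquad\Xi=RqRq\phi.$$

Since $\|R\|\,\|q\|_\infty\to0$, the remainder is at most $2\int|q||\Xi|^2$. By Eq. (8) this is $\tilde O(|\gamma|^5e^{-\sigma_5/h})=o(\gamma^4\chi_4)$.

Now release $v_2$. The force on it is the projection of $\gamma(u_1^2-\phi^2)\psi+\gamma_2\psi^3$. As $u_1-\phi\lesssim|\gamma|e^{-\sigma_2/2h}$ and $\phi\psi\lesssim e^{-\sigma_1/2h}$, we get

$$\|v_2\|_*\lesssim\gamma^2e^{-(\sigma_1+\sigma_2)/2h}+|\gamma_2|.\tag{12}$$

The stationary value changes by at most $C/h$ times the squared force, which is $o(J)+O(\gamma_2^2h^{-2})$. Finally, $\int\psi^4=w(m_+^2+m_-^2)+\tilde O(e^{-S/h})$.

Collecting terms, we find in the strip $|g_2|\le e^{-\sigma_2/h}$ that

$$F=\text{const}-J\cos\theta-\frac K2\sin^2\theta-\frac B8\sin^4\theta+o(J+B),\tag{13}$$

$$K=\gamma^2\chi_2-\tfrac32\gamma^3\chi_3+\tfrac32\gamma^4\chi_4-\tfrac12\gamma_2w,\qquad B=\gamma^4\chi_4.$$

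Outside the strip $\gamma_2w$ dominates, and

$$F=\text{const}+\tfrac14\gamma_2w\,[\sin^2\theta+o(1)].\tag{14}$$

The function $F$ is analytic in $\zeta=\cos\theta$ on a fixed complex neighborhood of $[-1,1]$. By Cauchy's estimates, the error bounds also hold for derivatives in $\theta$ or $\zeta$.

Any fixed number of vibrational levels of the central well contributes only $\tilde O(e^{-2\sigma_1/h})=o(J)$ to $\chi_2$. A truncation to such levels therefore misses the transition at $g_2=0$.

## III. RESULTS

### A. Phase diagram on the finite lattice

Using the leading expressions (7) and (9), define

$$g_0=\frac{kJ}{h^2w},\qquad g_c=\frac k{2h^2}\Big(\frac J{\chi_2}\Big)^{1/2},\qquad g_t=\frac k{2h^2}\Big(\frac J{\chi_4}\Big)^{1/4}.\tag{15}$$

All three are exponentially small in $1/h$, by Eq. (5). The order parameter is the imbalance $z=\int\mathrm{sgn}(y)|u_2|^2$. States are counted up to constant phases.

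**Theorem 1.** *Fix $\kappa\in(0,1)$ and let $h$ be small. For each $g_{12}$ there is a threshold*

$$g_2^*=g_0\left\{[1+o(1)]\,(g_{12}/g_c)^2-[1+o(1)]\right\}\tag{16}$$

*with the following properties.*

*(a) For $g_2>g_2^*$ the ground state is unique and even. For $g_2<g_2^*$ there are exactly two ground states. They are not even and are mirror images of each other.*

*(b) If $|g_{12}|\le(1-\kappa)g_t$, the ground states tend to the even state as $g_2\uparrow g_2^*$.*

*(c) If $|g_{12}|\ge(1+\kappa)g_t$, the transition is of first order. At $g_2^*$ the value of $|z|$ jumps from zero to $\sqrt{1-\zeta_*^2}+o(1)$, where $\zeta_*\in(0,1)$ solves*

$$\zeta_*(1+\zeta_*)^2=4(g_t/g_{12})^4.\tag{17}$$

*Proof.* In $L^2$ we have $u_2=[\cos(\theta/2)\pm\sin(\theta/2)]\psi_e+o(1)$ on $\pm y>0$. Thus $z=\sin\theta+o(1)$, and positivity of a ground state forces $\zeta\ge-o(1)$. It is enough to consider $\zeta\in[-1/2,1]$. Regarding $F$ as a function of $\zeta$, put

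$$D(\zeta)=\frac{F(\zeta)-F(1)}{1-\zeta^2}.$$

Since $\partial F/\partial\gamma_2=\frac12\int u_2^4=\frac w4[2-\zeta^2+o(1)]$, we have $\partial D/\partial\gamma_2\simeq w/4>0$. Outside the strip, $D$ has the sign of $g_2$ by Eq. (14). So $\min D$ vanishes at exactly one value $g_2^*$, which lies in the strip. In the strip,

$$D=\frac J{1+\zeta}-\frac K2-\frac B8(1-\zeta^2)+o(J+B),$$

$$D''=\frac{2J}{(1+\zeta)^3}+\frac B4+o(J+B)>0.$$

The condition $\min D=0$ gives $K=J+o(J)+O(B)$. This is Eq. (16), because $\gamma^3\chi_3$ and $B$ are $o(\gamma^2\chi_2)$.

For $g_2>g_2^*$ the only minimizer is $\theta=0$, and the state is even by uniqueness of $v$.

For $g_2<g_2^*$ we must maximize $(1-\zeta^2)(-D)$ on the interval where $D<0$. Its logarithm is strictly concave. In the strip this follows from $D''>0$. Outside the strip it follows from Eq. (14), which gives $[\ln(-D)]''=o(1)$. There is therefore one maximizer $\zeta<1$, corresponding to two states $\pm\theta$. This proves (a).

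As $g_2\uparrow g_2^*$, the interval where $D<0$ shrinks to the minimum point of $D$. That point is $\zeta=1$ precisely when $D'(1)=(B-J)/4+o(J+B)\le0$. Otherwise it solves $D'=0$. Since $B/J\simeq(g_{12}/g_t)^4$, statements (b) and (c) follow. ∎

At $g_2=0$ the symmetry thus breaks at $|g_{12}|\simeq g_c$, **for either sign of the interaction**. At fixed $|g_{12}|/g_c>1$, Eq. (13) gives

$$|z|\to\sqrt{1-(g_c/g_{12})^4}.$$

At any fixed $g_{12}\ne0$, the transition in $g_2$ is of first order in a deep enough lattice, and almost all of the second component jumps into one well.

The constants are elementary in the limit $k_2/k_1\to1$. Then $S=2$, $\sigma_n=2(n+1-\sqrt{n^2+1})$, $Q_1=2/[\sqrt\pi(1+\cos y)]$ and $Q_2=2/[\sqrt\pi(1+\sin y)]$. Equation (15) becomes

$$g_0=4\sqrt2\,kh^{-1}e^{-2/h},\qquad g_c\approx1.17\,kh^{-5/4}e^{-(\sqrt5-2)/h},\qquad g_t\approx0.94\,kh^{-11/8}e^{-(\sqrt{17}-4)/(2h)}.$$

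For orientation only, the parameters of Ref. [4] give $h\approx0.31$ and $k\approx0.82$, for which these expressions yield $g_c\approx1.9$ and $g_0\approx0.02$. The parabola then classifies $(g_2,g_{12})=(0,-4)$ and $(-0.5,-3)$ as asymmetric and $(0.5,-3)$ as symmetric, as found there. The formula for $g_t$ requires much deeper lattices.

In arrangement (i) the same reduction has no variable $\theta$, so the ground state is unique and even. At bounded couplings, only the symmetry breaking of Theorem 1 survives the deep-lattice limit.

### B. Localized states on the infinite lattice

**Theorem 2.** *Fix $\kappa\in(0,1)$, let $h$ be small, and let $|g_2|\le e^{-\sigma_2/h}$. This strip contains $g_2=0$ and the whole phase boundary. For all $g_{12}\in[-\bar g,\bar g]$ outside a set of measure at most $e^{-0.75/h}$, Eq. (1) has on the whole line an even, normalized, exponentially decaying stationary state. If also*

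$$g_2\le g_0\left[(1-\kappa)(g_{12}/g_c)^2-(1+\kappa)\right],\tag{18}$$

*it has two further normalized, exponentially decaying stationary states. They are not even, and they lie within $e^{-1/h}$ in $L^2$ of the two ground states of Theorem 1.*

The excluded set is negligible even on the scale of $g_c$, which exceeds $e^{-0.52/h}$ by Eq. (5). The wavelength ratio may be rational, Diophantine or Liouville.

*Proof.* Put $\delta=e^{-2/h}$. Let $W$ be either potential and let $0\le\mu\le\bar\epsilon$. Let $\varphi(y,\mu)$ solve $-h^2\varphi''+W\varphi=\mu\varphi$ with $\varphi(3\pi)=0$ and $h\varphi'(3\pi)=1$.

**Step 1: growth at complex energy.** At energy $\mu+i\delta$ write $h\varphi'\bar\varphi=X-iY$. Then

$$hX'=|h\varphi'|^2+(W-\mu)|\varphi|^2,\qquad Y=\frac\delta h\int_{3\pi}^y|\varphi|^2.$$

Cauchy data are comparable to the root mean square of the solution over a length $h$. So, for $y\ge3\pi+h$, we have $Y\ge c\delta$ and $|\varphi|^2+|h\varphi'|^2\le CY/\delta$.

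On $I_n$, $n\ge1$, let $Y_0$ be the value of $Y$ at the left end. Then

$$hX'\ge2\sqrt{W-\mu}\,\sqrt{X^2+Y_0^2}.$$

Thus $\mathrm{arsinh}(X/Y_0)$ starts above $-\ln(C/\delta)$ and, by Eq. (4), gains at least $13.2/h$. At the right end,

$$Y\ge c\delta X\ge c\delta^2e^{13.2/h}Y_0\ge e^{9/h}Y_0.$$

The function $Y$ never decreases, and $|\varphi|\ge Y/|h\varphi'|\ge c\sqrt{\delta Y}$. Hence $|\varphi(y,\mu+i\delta)|\ge e^{cy/h}$ for $y\ge C$.

**Step 2: return to real energy.** We use a finite-volume form of the Thouless formula [15]. Let $E_r$ be the Dirichlet levels on $[3\pi,3\pi+N]$, with $N$ an integer. Let $\mathcal N(\tau)$ count those within $\tau$ of $\mu$. The product representation of $\varphi$ in the energy gives

$$\ln\left|\frac{\varphi(3\pi+N,\mu+i\delta)}{\varphi(3\pi+N,\mu)}\right|=\frac12\sum_r\ln\Big[1+\frac{\delta^2}{(E_r-\mu)^2}\Big]=\int_0^\infty\frac{\delta^2\mathcal N(\tau)\,d\tau}{\tau(\tau^2+\delta^2)}.\tag{19}$$

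As $\mathcal N(\tau)\le N\sqrt{1+\tau}/(\pi h)$, the range $\tau\ge\delta/h$ contributes at most $CNh$. For $n\ge1$ set $\tau=(\delta/h)e^{1-n}$ and $m=n^2$. We claim that

$$\mathcal N(\tau)\le CN/m\quad\text{for every }N,\tag{20}$$

except for $\mu$ in a set of measure at most $Cm^4h^{-2}\tau\ln(1/\tau)$.

Cut the half-line into blocks of length $m$. The two lattice phases at the left ends of the blocks form an orbit of a translation of the two-torus. Divide the torus into equal squares of side between $\tau/2$ and $\tau$, and number the visited squares in order of first visit.

Among the first $s$ blocks, square $j$ is visited at most $9s/j$ times. To see this, let its visits be $i_1<\dots<i_r$, and let $i'\le i_1$ be the first visit to a square $j'\le j$. The $r$ blocks $i'+i_l-i_1$ are among the first $s$, and their phases lie in the $3\times3$ array of squares centered on $j'$. Each phase lies in nine such arrays, so $jr\le9s$. This argument uses no arithmetic property of the translation.

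Call a block resonant if one of its initial pieces of integer length has a Dirichlet level within $\tau$ of $\mu$. The potentials of blocks belonging to one square differ by less than $\tau$. So the set $\Lambda_j$ of $\mu$ resonant with some block of square $j$ has measure at most $Cm^2\tau/h$.

For every $s$, the resonant fraction of the first $s$ blocks is at most $\sum_j(9/j)\mathbf 1_{\Lambda_j}(\mu)$. There are at most $C\tau^{-2}$ squares. By Markov's inequality, the sum is below $h/m^2$ outside a set of the claimed measure.

Now take $s=\lceil N/m\rceil$. Each of the $s-1$ Dirichlet cuts changes $\mathcal N$ by at most one, and each resonant block contributes at most $Cm/h$. This proves Eq. (20).

Summing over $n$ bounds Eq. (19) by $CN$. We also discard every $\mu$ lying within $\delta/N^3$ of a level $E_r$, for any $N$. The total discarded measure is at most $Ch^{-4}\delta$. We call the remaining energies *good*. For them,

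$$|\varphi(3\pi+N,\mu)|\ge e^{cN/h},\qquad N\ge C.\tag{21}$$

**Step 3: decaying tails.** For good $\mu$ put

$$M(y)=\max\Big(1,\max_{[3\pi,y]}|\varphi|\Big)\le e^{y/h},\qquad\Omega(y)=\frac{y^3}{\delta M(y)}.$$

Let $f_N$ be the solution equal to $1$ at $3\pi$ and $0$ at $3\pi+N$. The Green function of that interval is $\varphi(y_<)f_N(y_>)/h$. Its eigenfunction expansion, compared with that of $(-h^2\partial_y^2+W+1)^{-1}$, bounds it by $CN^3/(h\delta)$. Hence $|f_N|\le CN^3/(\delta M)$; within $h$ of $3\pi$ this follows from convexity of $|f_N|$.

On the same interval,

$$f_{N+1}-f_N=\frac{f_{N+1}(3\pi+N)}{\varphi(3\pi+N)}\,\varphi=O(N^3\delta^{-1}e^{-cN/h}).$$

Summing from $N\approx Cy$, with $C$ large, gives a limiting solution $f$ with $f(3\pi)=1$ and $|f|\le C\Omega$. It decays exponentially by Eq. (21).

Let $G=\varphi(y_<)f(y_>)/h$. Monotonicity of $M$ implies

$$|G(y,y')|\,\Omega(y')\le C(h\delta)^{-1}y'^6\,\Omega(y).\tag{22}$$

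The same inequality holds for the larger weight $\hat\Omega(y)=y^3/[\delta M(\min(y,5\pi))]$.

Take good $\mu_j$ with $|\mu_j-\epsilon_j|\le\sqrt h$. On $[3\pi,5\pi]$ we have $h\ln M_j(y)=d_j(y)-d_j(3\pi)+o(1)$, so Eq. (4) gives $\Omega_j(5\pi)\le e^{-0.45/h}$. Stationary solutions on $y\ge3\pi$ with $U_j(3\pi)=\beta_j$ are obtained from

$$U_j=\beta_jf_j-\int G_j\,q_jU_j,\qquad q_1=\gamma U_2^2,\quad q_2=\gamma U_1^2+\gamma_2U_2^2.$$

For $|\beta|\le e^{-3.2/h}$ this is a contraction on $|U_j|\le C|\beta|\Omega_j$. Indeed, by Eq. (22) its constant is $\tilde O(|\beta|^2\delta^{-3})=\tilde O(e^{-0.4/h})$.

To compare two such solutions, represent both with the Green functions of the first. No multiple of $\varphi$ can appear, since the integrals grow at most polynomially. Equation (22) for $\hat\Omega$ gives

$$\Delta U_j\lesssim\hat\Omega_j\left(|\Delta\beta|+e^{-1.2/h}|\Delta\mu|+e^{-3.6/h}|\Delta\gamma|\right).$$

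Let $T(\beta,\mu,\gamma)$ list the values $U_j(5\pi)$ and the tail norms $\int_{5\pi}^\infty U_j^2$. Then

$$|T|\le e^{-3.6/h},\qquad|\Delta T|\le e^{-0.4/h}(|\Delta\beta|+|\Delta\mu|)+e^{-4/h}|\Delta\gamma|.\tag{23}$$

We extend each component of $T$ to all $\mu$ with the same bounds. By reflection, the same map describes the left tail.

**Step 4: response of the finite lattice.** Allow boundary values $u_j(\pm5\pi)$ in Eq. (10), and reduce the norms by prescribed tail norms. Denote all these data by $b$. The reduction remains analytic for $|b|\le h^C$. Stationarity in $v$ gives the stationary equations with multipliers $\mu_j$, up to a source proportional to $\partial_\theta F\,\partial_\theta\psi$ in the second equation. Put $\Theta=J+\gamma^2\chi_2+|\gamma_2|w$.

At $b=0$, the same decay estimate as in Eq. (6), together with Eq. (4), gives $u_j(\pm3\pi)\lesssim e^{-3.21/h}$. Test each equation with $u_j$, and use Eq. (12) and $\|v_1\|_*\lesssim|\gamma|e^{-\sigma_2/2h}$. For complex $\theta$ this yields

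$$\mu_1=E+\gamma\chi_1+\tilde O(\Theta),\qquad\mu_2=\bar E+\tilde O(\Theta).$$

The construction is also analytic in complex $\gamma=O(h^2)$, because $\psi_e$ and $\psi_o$ have gaps $ch$ within their parity classes. Let

$$\sigma_*=\min\{\sigma_2,\,2\min(2d_1+d_2)\}>\sigma_1.$$

The forces $\phi\psi^2$ and $\phi^2\psi$ are $\tilde O(e^{-\sigma_*/2h})$, and so are the deviations of $u_j$ from their non-interacting values. Hence each of $F,\mu_1,\mu_2$ equals a constant plus $\gamma\,\chi_1|_{\gamma=0}+\tilde O(e^{-\sigma_*/h})$. Cauchy's estimates give

$$\partial_\theta\mu_j\lesssim\Theta,\qquad\partial_\gamma\mu_j\simeq\chi_1,\qquad\partial_\gamma\partial_\theta F\lesssim e^{-\sigma_*/h}.\tag{24}$$

Derivatives in $b$ are $\tilde O(1)$. These estimates therefore persist for $|b|\le e^{-3.6/h}$, which is exponentially smaller than $J$.

**Step 5: matching.** On both sides impose $b=T(u(\pm3\pi),\mu,\gamma)$. By Eqs. (23) and (24) this is a contraction, and its solution obeys locally

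$$|\Delta b|\le e^{-c/h}(\Theta|\Delta\theta|+\chi_1|\Delta\gamma|).$$

It remains to solve $\partial_\theta F=0$. Reflection symmetry supplies the root $\theta=0$.

Under condition (18), $K\ge(1+\kappa/2)J$, $\Theta\le CK$ and $B=o(K)$. By Eq. (13), $\partial_\theta^2F\ge c\Theta$ in a fixed neighborhood of each asymmetric minimum. Inserting $b(\theta,\gamma)$ changes $\partial_\theta F$ by $\tilde O(e^{-3.6/h})$ and its slope by $o(\Theta)$. Each root therefore persists and moves by $\tilde O(e^{-1.5/h})$. It is locally Lipschitz in $\gamma$, with $|d\theta/d\gamma|\le e^{-c/h}\chi_1/\Theta$.

Along every root, Eq. (24) now gives $d\mu_j/d\gamma\simeq\chi_1$ almost everywhere. Condition (18) defines at most two intervals of $g_{12}$. So both $\mu_j$ are good outside a set of $g_{12}$ of measure $\tilde O(\delta/\chi_1)$, which is below $e^{-0.75/h}$ by Eq. (5).

For the remaining couplings the tails $U$ are true solutions. On $[3\pi,5\pi]$ the functions $u$ and $U$ solve the same equations with the same end values. There $W_j-\mu_j\ge c$, while the nonlinear coefficients are $O(h^{3/2})$. Testing the difference of the equations with $u-U$ gives $u=U$, and likewise on the left. The pieces form an exact normalized state on the whole line. ∎

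### C. Stability

Every ground state of Theorem 1 is orbitally stable on the finite lattice, for all times and under arbitrary small $H^1$ perturbations. The argument is that of Cazenave and Lions [16].

Suppose that solutions starting ever closer to a ground state reach a fixed small distance from its phase orbit. The energy and both norms are conserved, so the states at those times form a minimizing sequence after normalization. On a bounded interval a subsequence converges in $H^1$ to a ground state. There are at most three phase orbits of ground states, including at the first-order boundary. For a small enough distance this is a contradiction.

## IV. SUMMARY

We have derived the deep-lattice phase diagram of a binary BEC in sine and cosine bi-chromatic lattices. Deformation of the first component, in the tail where it meets the second, induces interactions within the second component. The two-body term fixes the parabolic boundary (16), for attraction and repulsion alike. The four-body term makes the transition discontinuous beyond $g_t$, with the jump (17). Both symmetric and symmetry-broken states continue to exact, exponentially localized states of the infinite lattice outside an exponentially small set of couplings.

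The results are asymptotic. We have not made the required depth explicit, so the comparison with the moderate depth of Ref. [4] is only indicative. Stability has been proved on the finite lattice and remains open on the infinite one.
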